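\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\slt}{\mathfrak{sl}_2(\mathbb R)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Lie groups and Strominger K\"ahler-like metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we classify the left invariant Hermitian structures with K\"ahler-like Strominger (or Bismut) connection on all Lie groups. This answers the Strominger case of a question of Zhao and Zheng, who treated nilpotent groups. Each such structure arises, in a unique way, by twisting a sum of compact simple, three-dimensional Sasakian, abelian, and completely solvable K\"ahler Lie algebras. We also show that if a compact quotient of a Lie group with left invariant complex structure admits any Strominger K\"ahler-like metric, then it admits a left invariant one.
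\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ has exactly one Hermitian connection with totally skew-symmetric torsion, the Strominger (or Bismut) connection $\nabla^s$. Following \cite{YZ, AOUV}, the metric is called {\em Strominger K\"ahler-like} when the curvature of $\nabla^s$ has the symmetries of a K\"ahler curvature tensor. By \cite{ZZ2}, this holds exactly when $g$ is pluriclosed and the torsion of $\nabla^s$ is parallel.

A {\em Lie-Hermitian manifold} $(G,J,g)$ is a connected Lie group with a left invariant Hermitian structure. In \cite{ZZ}, Zhao and Zheng asked which of these are K\"ahler-like. Their main theorem gives the answer for $\nabla^s$ when $G$ is nilpotent: the Lie algebra is an orthogonal sum of three-dimensional Heisenberg algebras and an abelian one, with an explicit complex structure. Other classes that have been studied include six-dimensional nilmanifolds and Calabi-Yau type solvmanifolds \cite{AOUV}, almost abelian groups \cite{FT, GZ}, groups with a $J$-invariant abelian ideal of codimension two \cite{GZ}, and abelian complex structures \cite{FTV}.

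On the geometric side, Barbaro, Pediconi and Tardini \cite{BPT} proved a product decomposition for all complete simply connected Strominger K\"ahler-like manifolds; see \cite{BP} for the case of parallel curvature and \cite{MS} for a Riemannian extension. Their theorem is our starting point. It describes the manifold up to holomorphic isometry, but it does not say which groups act simply transitively on it. Here we determine these groups, with no assumption on $G$, and then remove the invariance of the metric on compact quotients.

To state the result, let us call a {\em block} a metric Lie algebra $\mf m$, together with a subspace $\mf t_{\mf m}$ and a complex structure $J$ on $\mf t_{\mf m}^{\perp}$, of one of the following types.
\begin{enumerate}
\item[(I)] $\mf m$ is compact simple of rank at least $2$ with an $\ad$-invariant metric, $\mf t_{\mf m}$ is a maximal abelian subalgebra, and the $(1,0)$-space of $J$ is the sum of the positive root spaces.
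\item[(II)] $\mf m$ has an orthonormal basis $X$, $Y=JX$, $\xi$, with $\mf t_{\mf m}=\R\xi$ and
$$[X,Y]=c\,\xi,\quad [\xi,X]=aY,\quad [\xi,Y]=-aX,\qquad c>0,\ a\in\R .$$
This is $\mf{su}(2)$, the Heisenberg algebra, or $\slt$, for $a>0$, $a=0$, or $a<0$.
\item[(III)] The same, but with $\xi$ central and $[X,Y]=c\,\xi+aY$, where $a,c>0$.
\end{enumerate}
Recall that a solvable Lie algebra is {\em completely solvable} if every $\ad x$ has only real eigenvalues. A {\em model} is a Hermitian Lie algebra $(\mf g_0,[\,,]_0,J_0,\langle\,,\rangle_0)$ which is an orthogonal direct sum of ideals
$$\mf g_0=\mf b\oplus\mf z\oplus\mf m_1\oplus\cdots\oplus\mf m_p .$$
Here $\mf b$ is a completely solvable K\"ahler Lie algebra, $\mf z$ is abelian, and the $\mf m_i$ are blocks. With $\mf t=\bigoplus\mf t_{\mf m_i}$, the complex structure $J_0$ is the given one on $\mf b$ and on each $\mf t_{\mf m_i}^\perp$, and on $\mf z\oplus\mf t$ it is any orthogonal complex structure with $\mf z\cap J_0\mf z=0$.

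Write $\mf g_0=\mf l\oplus\mf r$, where $\mf l$ is the sum of the simple blocks and $\mf r$ is the radical, and let $\mf t_{\mf l}=\mf t\cap\mf l$. Denote by $\mf u(\mf b)$ the algebra of skew-symmetric derivations of $\mf b$ commuting with $J_0$. Let $\mf u\subset\operatorname{Der}(\mf g_0)$ be spanned by $\mf u(\mf b)$ and the rotations $X\mapsto Y$, $Y\mapsto -X$, $\xi\mapsto 0$ of the Heisenberg blocks. A {\em twist} is a Lie algebra homomorphism
\begin{equation}\label{eq:twist}
\psi=(\rho,\tau):\mf g_0\to\mf u\oplus\mf t_{\mf l}\qquad\text{with}\qquad \psi(\rho(x)y)=0\quad\forall\ x,y\in\mf g_0 .
\end{equation}
As $\tau(\mf l)=0$, the map $S=I+\tau$ is invertible. We denote by $\mf g_\psi$ the vector space $\mf g_0$ equipped with
\begin{equation}\label{eq:bracket}
[x,y]=[x,y]_0+\rho(x)y-\rho(y)x,\qquad J=S^{-1}J_0S,\qquad \langle x,y\rangle=\langle Sx,Sy\rangle_0 .
\end{equation}

\begin{theorem}\label{main}
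A Lie-Hermitian manifold $(G,J,g)$ is Strominger K\"ahler-like if and only if its Hermitian Lie algebra is isomorphic to $\mf g_\psi$ for some model $\mf g_0$ and some twist $\psi$. Every pair $(\mf g_0,\psi)$ occurs. Two pairs give isomorphic Hermitian Lie algebras if and only if there is an isomorphism between the models which carries one twist to the other.
\end{theorem}

All twists are easily written down. Let $\mf k$ be the sum of the compact blocks. One chooses a homomorphism $\rho:\mf k\to\mf u(\mf b)$, an abelian subalgebra $\mf c\subset\mf u$ commuting with $\rho(\mf k)$, and any linear map $\mf r\to\mf c\oplus\mf t_{\mf l}$ vanishing on $[\mf r,\mf r]_0+\rho(\mf k)\mf r+\mf c\,\mf r$. On the $\slt$ blocks, $\psi$ is zero. The summand $\mf b$ cannot be avoided, since K\"ahler metrics are K\"ahler-like. Its structure is classical: it is a semidirect product of a normal $j$-algebra and an abelian K\"ahler ideal, see \cite{D}.

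The bracket in (\ref{eq:bracket}) is a {\em modification}, a device used by Dorfmeister \cite{D} and by Gordon and Wilson \cite{GW}, and applied to Vaisman groups in \cite{CH}. In our case the image of $\rho$ need not be abelian. For instance, the standard action of $\mf{su}(2)$ on $\mf b=\C^2$ gives a Strominger K\"ahler-like structure on $\R\oplus(\mf{su}(2)\ltimes\C^2)$. When $n=2$, the non-K\"ahler structures live on exactly five Lie algebras: the sums of $\R$ with the four kinds of three-dimensional blocks, and the oscillator algebra. For unimodular solvable groups the answer takes a simple form in complex notation.

\begin{corollary}\label{cor}
Let $(G,J,g)$ be a Lie-Hermitian manifold of complex dimension $n$.
\begin{enumerate}
\item If it is Strominger K\"ahler-like, then $\mf g\cong\slt^{\oplus m}\oplus(\mf k\ltimes\rad\mf g)$ with $\mf k$ compact semisimple. In this case $G$ is unimodular if and only if $\mf b$ is abelian and no block is of type {\rm (III)}.
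\item If $G$ is solvable and unimodular, then it is Strominger K\"ahler-like if and only if there are integers $0\leq s\leq r\leq n$, a left invariant unitary coframe $\varphi$, and closed left invariant real $1$-forms $\theta_i$, such that
\begin{equation}\label{eq:solv}
d\varphi_i=\sqrt{-1}\,\theta_i\wedge\varphi_i,\ \ 1\leq i\leq r;\qquad
d\varphi_\alpha=\sum_{i=1}^sY_{i\alpha}\,\varphi_i\wedge\overline\varphi_i,\ \ r<\alpha\leq n,
\end{equation}
where the constants satisfy $\operatorname{Re}\sum_\alpha Y_{i\alpha}\overline{Y_{k\alpha}}=0$ for $i\neq k$.
\end{enumerate}
\end{corollary}

The nilpotent groups of \cite{ZZ} are those with all $\theta_i=0$. Our second theorem shows that this classification also decides the existence of arbitrary Strominger K\"ahler-like metrics on compact quotients.

\begin{theorem}\label{sym}
Let $G$ be a connected Lie group with a left invariant complex structure $J$, and let $\Gamma\subset G$ be a discrete cocompact subgroup. If $(\Gamma\backslash G,J)$ admits a Strominger K\"ahler-like metric, then it admits a left invariant one. Thus it admits such a metric if and only if $(\mf g,J)$ underlies some $\mf g_\psi$.
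\end{theorem}

For balanced or pluriclosed metrics, the analogous statement comes from the averaging method of Belgun \cite{Be} and Fino and Grantcharov \cite{FG}. The K\"ahler-like condition is not linear in the metric, so we will average the pieces of the decomposition of \cite{BPT} separately and build a new metric out of them. The Chern and Riemannian parts of the question in \cite{ZZ} are not considered here.

\section{The product decomposition}

By a Sasakian $3$-manifold we mean a Riemannian $3$-manifold with a unit Killing field $\xi$ and an orthogonal complex structure on $\xi^\perp$, such that $d\xi^\flat$ is $-c$ times the area form of $\xi^\perp$ for a constant $c>0$. The groups of the blocks (II) and (III) are examples, with transverse curvature $ac$ and $-a^2$, respectively. The following is \cite[Theorem A and \S 3]{BPT}. We have merged the non-K\"ahler factors, counted $SU(2)$ as Sasakian, and moved the largest complex subspace of the Euclidean factor into $N$.

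\begin{lemma}[\cite{BPT}]\label{BPT}
A complete simply connected Hermitian manifold is Strominger K\"ahler-like if and only if it is a Riemannian product
\begin{equation}\label{eq:prod}
M=N\times Z\times M_1\times\cdots\times M_p
\end{equation}
of the following kind. $N$ is K\"ahler, $Z$ is Euclidean, and each $M_i$ is a compact simple Lie group of rank at least $2$ with bi-invariant metric, or a Sasakian $3$-manifold. Let $\mf t_i$ be the space of left invariant fields coming from a maximal torus, or $\R\xi$, respectively. Let $\mf z$ be the space of parallel fields on $Z$, and put $\mf t=\bigoplus\mf t_i$ and $W=\mf z\oplus\mf t$. Then $J$ is the given structure on $TN$, it acts on $W$ by a constant orthogonal complex structure with $\mf z\cap J\mf z=0$, and on $\mf t_i^\perp\subset TM_i$ it is the left invariant structure in {\rm (I)} or the Sasakian one.

The torsion $3$-form $T$ of $\nabla^s$ is a sum of non-zero constant multiples of the Cartan forms, respectively volume forms, of the $M_i$.
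\end{lemma}

Note that $W=\mf t+J\mf t$ consists of commuting real holomorphic Killing fields. We use the same letter for the distribution that they span. Let $\eta$ be the orthogonal projection onto it, regarded as a complex linear $1$-form with values in the vector space $W$. Let $P_\alpha$ run through the real root planes of the group factors and the planes $\xi^\perp$ of the Sasakian factors, and let $\omega_\alpha$ be the K\"ahler form of $P_\alpha$. The structure equations of the factors give
\begin{equation}\label{eq:deta}
d\eta=\sum_\alpha\omega_\alpha\otimes H_\alpha .
\end{equation}
Here $H_\alpha=-c\,\xi$ in the Sasakian case, and in a group factor the $H_\alpha$ are dual to the positive roots, up to a common sign. So the $H_\alpha$ span $\mf t$ and lie in an open half-space. Up to the sign convention for $T$, one has $H_\alpha=T(X,JX)$ for any unit vector $X\in P_\alpha$.

\begin{lemma}\label{canonical}
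The group of holomorphic isometries of (\ref{eq:prod}) has an open subgroup of finite index which acts factor by factor and fixes every field in $W$.
\end{lemma}

\begin{proof}
The torsion makes each tangent space a compact Lie algebra, with center $TN\oplus TZ$ and simple ideals $TM_i$. The largest $J$-invariant subspace of the center is $TN$. The set of $v$ with $[\ad v,J]=0$ is a subalgebra containing the Cartan subalgebra $TN\oplus W$, so it is the sum of the latter and some root planes. But no $P_\alpha$ can occur, since the bracket of $P_\alpha^{0,1}$ with $W^{1,0}$ is $P_\alpha^{0,1}$. Hence $TN$, $TZ$, the distribution $W$, and the finite sets $\{TM_i\}$, $\{P_\alpha\}$, $\{H_\alpha\}$ are determined by $(J,g)$. As the $H_\alpha$ and $JH_\alpha$ span $W$, the lemma follows.
\end{proof}

\section{K\"ahler Lie algebras and modifications}

We will often use the following fact. If a connected group of isometries of a connected manifold has an open orbit, then it is transitive. If moreover the manifold is simply connected and has the same dimension as the group, then the action is simply transitive. We apply these words to Lie algebras as well. We call a Lie algebra compact if it has an $\ad$-invariant metric.

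For abelian $\mf c$, the next lemma is the known normality of modifications of completely solvable algebras \cite{GW, Ja}.

\begin{lemma}\label{normal}
Let $\mf r$ be a completely solvable metric Lie algebra, $\mf c$ a compact Lie algebra acting on it by skew-symmetric derivations, and $\mf f=\mf r\rtimes\mf c$. If $\mf q$ is a subalgebra with $\mf q+\mf r=\mf q+\mf c=\mf f$, then $[\mf f,\mf f]\subset\mf q$.
\end{lemma}

\begin{proof}
Let $F=R\rtimes C$ be the simply connected group. The subgroup $Q$ acts isometrically on $F/C$ with an open orbit, so $F=QC=CQ$. The closure $\overline C$ of $\Ad(C)$ is compact and normalizes $\Ad(R)$. The closure of the $F$-orbit of $\mf q$ in the Grassmannian is therefore the compact set $\overline C\cdot\mf q$.

The group $R$ has a fixed point in this set, by Vinberg's fixed point theorem for triangular groups. (If $A$ has real eigenvalues, then each orbit of $e^{tA}$ in projective space converges to a fixed point; now use induction along a flag of ideals of $\mf r$.) Since $\overline C$ normalizes $\Ad(R)$, the point $\mf q$ itself is fixed. So $\mf q$ is an ideal of $\mf f=\mf q+\mf r$. Being a quotient of both $\mf r$ and $\mf c$, the algebra $\mf f/\mf q$ is solvable and compact, hence abelian.
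\end{proof}

\begin{lemma}\label{real}
Let $\mf n$ be a solvable metric Lie algebra, $\mf d$ a Lie algebra of skew-symmetric derivations of $\mf n$, and $\mf f=\mf n\rtimes\mf d$. The elements of $\mf f$ which act on $\mf n$ with only real eigenvalues form an ideal $\mf f_{\R}$, and $\mf f_{\R}\cap\mf d=0$.
\end{lemma}

\begin{proof}
Let $V_j$ be the composition factors of the $\mf f$-module $\mf n^{\C}$. The solvable ideal $\mf n$ acts on $V_j$ by a scalar character $\chi_j$, which vanishes on $[\mf f,\mf n]$. So
$$\varepsilon(y+D)=\bigoplus_j\big(\sqrt{-1}\operatorname{Im}\chi_j(y)+D|_{V_j}\big),\qquad y\in\mf n,\ D\in\mf d,$$
is a representation of $\mf f$. The operator $\varepsilon(x)$ is diagonalizable, and its eigenvalues are $\sqrt{-1}$ times the imaginary parts of those of $x$. Hence $\mf f_\R=\ker\varepsilon$. The last claim is clear.
\end{proof}

We need two results on homogeneous K\"ahler manifolds. By Dorfmeister and Nakajima \cite{DN}, such a manifold is a holomorphic fiber bundle over a homogeneous bounded domain, and each fiber, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a compact simply connected one. By Dorfmeister \cite{D} (see also \cite[Proposition 6.2]{ACN}), a solvable K\"ahler Lie algebra is a modification of a completely solvable K\"ahler Lie algebra $\mf b$. In particular, it is a subalgebra of $\mf b\rtimes\mf u(\mf b)$ which is the graph of a linear map $\mf b\to\mf u(\mf b)$, and it carries the Hermitian structure of $\mf b$. The next statement is presumably known to experts.

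\begin{lemma}\label{solv}
A simply connected Lie group $N$ with a left invariant K\"ahler structure is solvable.
\end{lemma}

\begin{proof}
Consider the fibration $N\to D$ above. Since $D$ is contractible and $\pi_1(N)=\pi_2(N)=0$, the fibers are flat copies of $\C^k$ and $N$ is contractible. A Levi subgroup is then a product of copies of $\widetilde{SL}_2(\R)$. Suppose there is such a copy, and take $z\neq1$ in the kernel of its map to $SL_2(\R)$. Then $z$ acts trivially in every finite dimensional representation of $N$; in particular it is central.

By Liouville's theorem $N$ permutes the fibers, so it acts on $D$. The group $\operatorname{Aut}_0(D)$ has trivial center \cite{Ka}, hence is linear, and so $z$ acts trivially on $D$. Thus $z$ lies in the fiber $F$ through $1$, which is a subgroup. It acts on $F=\C^k$ as an isometry of constant displacement, that is, as the translation by some $v\neq0$.

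The functions $u$ on $N$ with $du=\iota_X\omega$ for some right invariant field $X$ form a finite dimensional representation of $N$. So $u(z)=u(1)$ for each of them. If $X$ is tangent to $F$, then $X|_F$ is affine and $z$-invariant, hence constant along the segment from $1$ to $z$. This gives $0=u(z)-u(1)=\omega(X(1),v)$ for all $X(1)\in T_1F$, a contradiction.
\end{proof}

\begin{lemma}\label{split}
Let $N$ be as in Lemma \ref{solv}, and let $\mf{aut}(N)$ be the Lie algebra of its group of holomorphic isometries. Any transitive subalgebra $\mf q\subset\mf{aut}(N)$ with compact Levi factor normalizes a simply transitive completely solvable subalgebra $\mf b$. Consequently $\mf q\subset\mf b\rtimes\mf u(\mf b)$.
\end{lemma}

\begin{proof}
As $N$ is contractible, the isotropy groups in the identity component are maximal compact subgroups. So a Levi factor of $\mf q$ lies in some isotropy algebra $\mf h$, and $\rad\mf q$ is transitive. The elements of $[\mf q,\rad\mf q]$ are $\ad$-nilpotent in $\mf{aut}(N)$, while non-zero elements of $\mf h$ are $\ad$-semisimple and not central. We can therefore choose a complement $\mf n$ of $\mf h\cap\rad\mf q$ in $\rad\mf q$ which contains $[\mf q,\rad\mf q]$. It is a simply transitive solvable ideal of $\mf q$, so $\mf q$ lies in its normalizer $\mf f=\mf n\rtimes\mf u(\mf n)$.

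By Dorfmeister's theorem, $\mf n$ is a graph in $\mf b\rtimes\mf c\subset\mf{aut}(N)$, where $\mf b$ is simply transitive and completely solvable, and $\mf c$ is the projection of $\mf n$ to $\mf u(\mf b)$. By Lemma \ref{normal}, $\mf n$ is an ideal of $\mf b\rtimes\mf c$. So $\mf b\subset\mf f$, and in fact $\mf b\subset\mf f_\R$. Lemma \ref{real} and a dimension count show that $\mf b=\mf f_\R$ is an ideal of $\mf f$.
\end{proof}

\section{The left invariant case}

Let $(G,J,g)$ be Strominger K\"ahler-like. We may assume that $G$ is simply connected, and decompose it as in (\ref{eq:prod}), with the identity as base point. By Lemma \ref{canonical}, left translations give an embedding
$$\mf g\subset\mf{aut}(N)\oplus\mf z\oplus\mf a_1\oplus\cdots\oplus\mf a_p,$$
where $\mf a_i$ is the Lie algebra of the isometries of $M_i$ that fix the fields in $\mf t_i$.

A Sasakian factor is homogeneous, so its transverse curvature $\kappa$ is constant. By the uniqueness of simply connected Sasakian space forms \cite{Ta}, it is the group of the block (II) with $ac=\kappa$. Thus every $M_i$ is the group of a block $\mf s_i$ of type (I) or (II). If $\mf s_i$ is simple, then $\mf a_i=\mf s_i\oplus\mf t_i$, with $\mf t_i$ acting by right translations. If $\mf s_i$ is Heisenberg, then $\mf a_i=\mf s_i\rtimes\R$, with $\R$ acting by rotations.

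For a set $I$ of factors in (\ref{eq:prod}), the corresponding distribution is left invariant and integrable. Its leaf through the identity is a subgroup, whose Lie algebra we denote by $\mf g_I$. This subgroup acts simply transitively on the product of the factors in $I$, and fixes the base points of the others. In particular, Lemma \ref{solv} applies to $N$.

Suppose that the algebra $\mf g_i$ of a single factor $M_i$ is isomorphic to $\slt$. It maps trivially to the compact isotropy algebras of the other factors, so it equals $\mf s_i$ and is an ideal of $\mf g$. Let $\mf l'$ be the sum of these ideals.

\begin{lemma}\label{levi}
Let $\mf k$ be the sum of the compact $\mf s_i$, and let $\tilde{\mf k}=\mf g_I$, where $I$ is the set of compact factors $M_i$. Then the projection $\mf g\to\mf k$ restricts to an isomorphism on $\tilde{\mf k}$, and $\mf g/\mf l'$ has compact Levi factor.
\end{lemma}

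\begin{proof}
The subgroup $K$ with Lie algebra $\tilde{\mf k}$ is compact and simply connected, hence semisimple. Its simply transitive action on the compact factors gives the first claim. The remaining factors are contractible, so $G/K$ is contractible and $K$ is a maximal compact subgroup. Every $\mf{su}(2)\subset\mf g$ is thus conjugate into $\tilde{\mf k}$, and the kernel of $\mf g\to\mf k$ contains no $\mf{su}(2)$. The only simple real Lie algebra without such a subalgebra is $\slt$. So any non-compact simple quotient of $\mf g$ is given by a surjection $\pi:\mf g\to\slt$, and we must show that $\pi(\mf l')\neq0$.

Take a minimal set $I$ with $\pi(\mf g_I)=\slt$, and suppose that $I=I_1\sqcup I_2$ with both parts non-empty. The kernel of the action of $\mf g_I$ on the factors in $I_2$ is an ideal of $\mf g_I$ contained in $\mf g_{I_1}$. By minimality, $\pi$ kills it. The quotient of $\mf g_{I_1}$ by this ideal embeds in an isotropy algebra, so it is compact. Then $\pi(\mf g_{I_1})$ is a compact Lie algebra inside $\slt$, and has dimension at most $1$. The same holds for $I_2$, which contradicts $\mf g_I=\mf g_{I_1}+\mf g_{I_2}$.

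Hence $I$ is a single factor. The algebras of $N$, of $Z$, and of a compact $M_i$ are solvable, abelian, and compact, respectively. So $\mf g_I$ is three-dimensional and isomorphic to $\slt$, that is, $\mf g_I\subset\mf l'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First let $\mf g_0$ be any model. Its simply connected group $G_0$ is Strominger K\"ahler-like by Lemma \ref{BPT}. The Lie algebra
$$\hat{\mf g}=(\mf g_0\rtimes\mf u)\oplus\mf t_{\mf l}$$
acts on $G_0$ by holomorphic isometries, through left translations, automorphisms, and right translations. Evaluation at the identity is the map $(x,D,v)\mapsto x+v$. If $\psi$ is a twist, then (\ref{eq:twist}) shows that its graph is a subalgebra of $\hat{\mf g}$, with the bracket (\ref{eq:bracket}). On the graph the evaluation is the isomorphism $S$. So the graph acts simply transitively on $G_0$, and the Hermitian structure which it inherits is the one in (\ref{eq:bracket}). Thus $\mf g_\psi$ is a Strominger K\"ahler-like Hermitian Lie algebra.

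Conversely, let $G$ be as at the beginning of this section. We choose a simply transitive algebra on each factor. By Lemma \ref{levi}, the image of $\mf g$ in $\mf{aut}(N)$ has compact Levi factor, and we take $\mf b$ from Lemma \ref{split}. On $Z$ we take $\mf z$. We put $\mf m_i=\mf s_i$ if $\mf s_i$ is compact, Heisenberg, or contained in $\mf l'$. For the remaining $i$, the image of $\mf g$ in $\mf a_i=\slt\oplus\R\xi$ is solvable by Lemma \ref{levi}, and has dimension at least $3$. So it is the sum of a Borel subalgebra and $\R\xi$. We call it $\mf m_i$. It is simply transitive, and after a rotation of $X,Y$ it is a block of type (III).

The sum $\mf g_0$ of these algebras is a model, and $\mf g\subset\hat{\mf g}$ by construction. The image of the linear map $\mf g\to\mf g_0$, $(x,D,v)\mapsto x$, contains $\mf l'$. It also contains $\mf k$. Indeed, $\tilde{\mf k}$ projects onto $\mf k$, has no component in $\mf l'$ because it is compact semisimple, and has no component in $\mf r$ because it fixes the base points of the non-compact factors. Finally, the map is onto modulo $\mf l=\mf l'\oplus\mf k$, since the evaluation $x+v$ is onto and $v\in\mf l$. Hence $\mf g$ is the graph of a linear map $\psi=(\rho,\tau)$ with $\psi(\mf l')=0$.

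Let $\mf q$ be the part of the graph over $\mf k\oplus\mf r$, and let $\mf c$ be its projection to the compact algebra $\mf k\oplus\mf u\oplus\mf t_{\mf l}$. Lemma \ref{normal} applies to $\mf q\subset\mf r\rtimes\mf c$ and yields
$$\rho(\mf g_0)\mf g_0=[\mf c,\mf r]\subset\mf q\cap\mf r\subset\ker\psi .$$
Given this, the fact that the graph is a subalgebra means that $\psi$ is a homomorphism on $\mf g_0$. So $\psi$ is a twist and $\mf g\cong\mf g_\psi$.

For the uniqueness, we recover the pair $(\mf g_0,\psi)$ from the Hermitian Lie algebra $\mf g_\psi$. The subspace $\mf l$ is a semisimple subalgebra of $\mf g_\psi$, and $\mf r$ is an ideal. We have $[\mf r,\mf r]\subset\mf r\cap\ker\psi$, and there the two brackets agree. So $\mf r$ is the radical of $\mf g_\psi$. The simple ideals of the torsion bracket are the subspaces $S^{-1}\mf m_i$. Such a subspace equals $\mf m_i$ when $\mf m_i$ is simple, and otherwise it lies in the solvable subalgebra $\mf t_{\mf l}+\mf r$. This determines $\mf l$. For $x\in\mf r$, the vector $\tau(x)$ is the $\langle\,,\rangle$-orthogonal projection of $x$ to $\mf l$. This determines $\tau$, $J_0$ and $\langle\,,\rangle_0$.

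Every $\rho(x)$ vanishes on $\mf l$, and for $x\in\mf l$ it equals $\ad x$ on $\mf r$. Now let $x\in\mf r$. Since $\rho(\mf r)$ is solvable and compact, it is abelian, and (\ref{eq:twist}) shows that $\rho(x)$ is a derivation of $(\mf r,[\,,])$. The operator $\ad x-\rho(x)$ maps $\mf r$ into $\mf r\cap\ker\psi$ and equals $\ad_0x$ on this subspace, so its eigenvalues on $\mf r$ are real. By Lemma \ref{real}, $\rho(x)$ is the only $\langle\,,\rangle_0$-skew derivation with this property. This determines $\rho$, and then $[\,,]_0$. Therefore any isomorphism $\mf g_\psi\to\mf g'_{\psi'}$ is an isomorphism of the models which carries $\psi$ to $\psi'$. The converse is clear, and Theorem \ref{main} is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The splitting in (1) follows from (\ref{eq:bracket}), as $\psi$ vanishes on the $\slt$ blocks. The map $y\mapsto\rho(y)x$ has square zero, so $\tr\ad x=\tr\ad_0x$. The unimodular blocks are those of types (I) and (II). A unimodular K\"ahler Lie algebra is flat \cite{Ha}, and a completely solvable flat one is abelian \cite{Mi}. This proves (1).

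In case (2) we have $\mf l=0$ and $\tau=0$, the algebra $\mf b$ is abelian, and the blocks are $s$ Heisenberg algebras. Take $\varphi_1,\ldots,\varphi_s$ on their planes $\xi^\perp$, take $\varphi_{s+1},\ldots,\varphi_r$ on $\mf b$ so as to diagonalize the abelian algebra $\rho(\mf g_0)$, and take the $\varphi_\alpha$ on $\mf z\oplus\mf t$. Then (\ref{eq:bracket}) becomes (\ref{eq:solv}), where the $-\sqrt{-1}\theta_i$ are the weights of $\rho$. These are closed by (\ref{eq:twist}), and the condition on $Y$ expresses the orthogonality of the vectors $\xi$. Conversely, given (\ref{eq:solv}), write locally $\theta_i=df_i$. The unitary coframe $\{e^{-\sqrt{-1}f_i}\varphi_i,\varphi_\alpha\}$ satisfies (\ref{eq:solv}) with all $\theta_i=0$. So $G$ is locally holomorphically isometric to the group of a nilpotent model.
\end{proof}

\section{The non-invariant case}

Let $g$ be any Strominger K\"ahler-like metric on $\Gamma\backslash G$. We may assume that $G$ is simply connected, and apply Lemma \ref{BPT} to the lifted metric. By Lemma \ref{canonical}, after passing to a subgroup of finite index, $\Gamma$ acts factor by factor and fixes the fields in $W$. General left translations are holomorphic, but need not be isometries.

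Let $da$ be the right invariant probability measure on $\Gamma\backslash G$. For a $\Gamma$-invariant tensor $\Phi$, its pullback $a^*\Phi$ by left translation depends only on $\Gamma a$, and
$$\mu(\Phi)=\int_{\Gamma\backslash G}a^*\Phi\,da$$
is left invariant. The operator $\mu$ commutes with $d$ and preserves types. If $\sigma$ is a semipositive $(1,1)$-form, then so is $\mu(\sigma)$, and $\ker\mu(\sigma)\subset\ker\sigma$. When $p=0$ the metric $\mu(g)$ is K\"ahler, so from now on we assume that $p\geq1$.

Let $m$ be the complex codimension of $W$, and let $\nu$ be the pullback by $\eta$ of the volume form of $W$. A form $\Phi$ is {\em basic} if $\iota_v\Phi=\mathcal L_v\Phi=0$ for all $v\in W$. For a $\Gamma$-invariant basic $2m$-form we put $\mathcal I(\Phi)=\int_{\Gamma\backslash G}\Phi\wedge\nu$. Since $d\eta$ is basic, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\mathcal I(d\Psi)=0\quad\text{for every $\Gamma$-invariant basic $(2m-1)$-form }\Psi .
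\end{equation}

The first step is modeled on the familiar use of semipositive forms to recover the canonical foliation of a Vaisman manifold.

\begin{lemma}\label{kernel}
There is a left invariant closed semipositive $(1,1)$-form $\Omega$ whose kernel is $W$.
\end{lemma}

\begin{proof}
Let $\lambda\in W^*$ be positive on all $H_\alpha$, and let $\omega_N$ be the K\"ahler form of $N$. By (\ref{eq:deta}), the form $\Omega_\lambda=\omega_N+\lambda(d\eta)$ is closed and semipositive, with kernel $W$. Let $\Omega$ be the average of one of these forms, so that $\ker\Omega\subset W$.

For $w\in W$ we have $d(\iota_w\nu)=\sum\omega_\alpha\wedge\iota_{H_\alpha}\iota_w\nu$. Also $m\lambda(H_\alpha)\,\omega_\alpha\wedge\Omega_\lambda^{m-1}=\Omega_\lambda^m$. So for every $\lambda$ as above,
$$m\,d\big(\Omega\wedge\Omega_\lambda^{m-1}\wedge\iota_w\nu\big)=\pm\,\Omega(v_\lambda,w)\,\Omega_\lambda^m\wedge\nu,\qquad v_\lambda=\sum_\alpha\frac{H_\alpha}{\lambda(H_\alpha)} .$$
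Taking $w=Jv_\lambda$ and integrating, we get $v_\lambda\in\ker\Omega$ everywhere. The $v_\lambda$ span $\mf t$: if $\beta\in W^*$ kills all of them, then differentiation in the direction $\beta$ gives $\sum\beta(H_\alpha)^2/\lambda(H_\alpha)^2=0$. Hence $W=\mf t+J\mf t\subset\ker\Omega$.
\end{proof}

\begin{lemma}\label{fields}
The fields in $W$ are left invariant. The form $\tilde\eta=\mu(\eta)$ is complex linear, and $\tilde\eta-\eta$ is basic.
\end{lemma}

\begin{proof}
By Lemma \ref{kernel}, the distribution $W$ is left invariant. For $v\in W$ and $a\in G$, the holomorphic field $a_*v$ is therefore tangent to $W$, and $f_a=(a^*\eta)(v)$ is a holomorphic $W$-valued function on $G$. The function $\int|f_a|^2da=\mu(g)(v,v)$ is plurisubharmonic and $\Gamma$-invariant, hence constant. It follows that each $f_a$ is constant. So $a_*v=\chi(a)v$ for a complex linear representation $\chi$ of $G$ on $W$. As $\chi(\Gamma)=1$, the group $\chi(G)$ is compact and connected.

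Put $\tilde\eta=\int\chi(a)^{-1}a^*\eta\,da$. This form is complex linear, and it satisfies $\tilde\eta(v)=v$ and $\mathcal L_v\tilde\eta=0$ for $v\in W$. So $\tilde\eta-\eta$ is basic. Moreover $a^*\tilde\eta=\chi(a)\tilde\eta$. It remains to show that $\chi$ is trivial.

Let $k$ be the number of planes $P_\alpha$. By (\ref{eq:deta}), for all $\lambda\in W^*$ we have
$$Q(\lambda):=\mathcal I\big(\lambda(d\eta)^k\wedge\Omega^{m-k}\big)=C\prod_\alpha\lambda(H_\alpha)$$
with a constant $C>0$. By (\ref{eq:stokes}) we may replace $d\eta$ by $d\tilde\eta$ in this integral. We may also replace $\nu$ by the corresponding form built from $\tilde\eta$, which is left invariant. Translating the integrand to the identity, we find a polynomial $q$ such that $Q(\lambda)=\int q(\lambda\circ\chi(a))\,da$. The image of $da$ is the Haar measure of $\chi(G)$, so $Q$ is $\chi(G)$-invariant. By unique factorization, $\chi(G)$ permutes the lines $\R H_\alpha$. Being compact and connected, it fixes each $H_\alpha$, and then all of $W=\mf t+J\mf t$.
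\end{proof}

Write $\eta_i$ and $\tilde\eta_i$ for the $\mf t_i$-components of $\eta$ and $\tilde\eta$. The $\mf z$-components are closed.

\begin{lemma}\label{base}
The leaf space of $W$ is a complex manifold $B=N\times B_1\times\cdots\times B_p$, where $B_i$ is the leaf space of $\mf t_i$ in $M_i$. The group $G$ acts holomorphically and transitively on $B$ and on each $B_i$, and the projections are equivariant. Each $B_i$ has a $G$-invariant Hermitian metric $g_i'$ such that $(B_i,g_i',d\tilde\eta_i)$ are the leaf space, the transverse metric, and the form $d\eta_i'$ of a factor $M_i'$ of the same kind as $M_i$.
\end{lemma}

\begin{proof}
Choose $\lambda_i\in W^*$ positive on the $H_\alpha$ of $M_i$ and zero on the other $H_\alpha$. Then $\sigma_i=\lambda_i(d\eta)$ is semipositive of constant complex rank $k_i$. Let $\tilde\sigma_i=\mu(\sigma_i)=\lambda_i(d\tilde\eta)$. If $k_i<m$, then (\ref{eq:stokes}) gives
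$$\mathcal I(\tilde\sigma_i^{k_i+1}\wedge\Omega^{m-k_i-1})=\mathcal I(\sigma_i^{k_i+1}\wedge\Omega^{m-k_i-1})=0 .$$
So in any case the semipositive basic form $\tilde\sigma_i$ has rank at most $k_i$. Since $\ker\tilde\sigma_i\subset\ker\sigma_i$, the two kernels are equal.

The kernel of a closed left invariant $2$-form on $G$ has closed leaves, because they are components of the level sets of the Hamiltonians of the right invariant fields. So the leaf spaces $B$ of $\ker\Omega$ and $B_i$ of $\ker\tilde\sigma_i$ are homogeneous manifolds, on which $\Omega$ and $\tilde\sigma_i$ are invariant K\"ahler forms. The splitting of $B$ comes from (\ref{eq:prod}).

If $M_i$ is Sasakian, then $B_i$ is a simply connected Riemann surface and $d\tilde\eta_i=-c\,\mu(\omega_\alpha)\otimes\xi$. We let $g_i'$ be the metric with area form $\mu(\omega_\alpha)$, which has constant curvature, and $M_i'$ the Sasakian space form over it.

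Otherwise $B_i$ is the full flag manifold of the group $M_i$, and $\operatorname{Aut}_0(B_i)$ is the complexification of the adjoint group of $M_i$. The image of $G$ preserves $\tilde\sigma_i$, so it is relatively compact. Hence $hGh^{-1}$ acts through $M_i$ for some $h\in\operatorname{Aut}_0(B_i)$. Now $h^*d\eta_i$ and $d\tilde\eta_i$ are closed $G$-invariant $(1,1)$-forms on $B_i$, both cohomologous to $d\eta_i$. Their traces with respect to $\tilde\sigma_i$ are constant, so they are harmonic, and therefore equal. We take $M_i'=M_i$, compose its projection to $B_i$ with $h^{-1}$, and let $g_i'$ be the pullback by $h$ of the transverse metric.
\end{proof}

It remains to deal with the K\"ahler factor. We cannot simply use $\mu(\omega_N)$, since averaging may increase the rank.

\begin{lemma}\label{kahler}
There is a $G$-invariant closed semipositive $(1,1)$-form $\omega_N'$ on $B$ whose kernel is a holomorphic distribution complementary to $TN$.
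\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_s$ be the Sasakian factors. Write $B=B^0\times F$, where $B^0=N\times B_1\times\cdots\times B_s$ and $F$ is the product of the flag manifolds. By Blanchard's lemma, a connected group of biholomorphisms permutes the fibers of a proper holomorphic submersion with connected fibers. So $G$ acts on $B^0$ as well as on $F$. Averaging the restrictions of $\Omega$ to the slices $B^0\times\{f\}$ against the invariant measure of $F$, we obtain an invariant K\"ahler form on $B^0$. It suffices to construct $\omega_N'$ on $B^0$.

For $i\leq s$, let $\pi_i:B^0\to B_i$ be the projection. The product structure defines a $\Gamma$-invariant holomorphic projection of $TB^0$ onto $TB_i$. Let $\Pi_i$ be its average, a $G$-invariant holomorphic endomorphism of $TB^0$. As the $\pi_j$ are equivariant, we have
$$\Pi_i|_{\ker d\pi_i}=0,\qquad d\pi_i\circ\Pi_i=d\pi_i,\qquad d\pi_j\circ\Pi_i=0\quad(j\neq i).$$
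Hence $\Pi_i\Pi_j=\delta_{ij}\Pi_i$, and the image $E_i$ of $\Pi_i$ is a holomorphic line field.

We claim that $(I-\Pi_i)^*\Phi$ is closed for every invariant K\"ahler form $\Phi$ on $B^0$. Take local holomorphic coordinates $(z,u_1,u_2,\ldots)$, where $z$ comes from $B_i$ and the $u_j$ are constant along $E_i$. The claim says that the matrix $A=(\Phi_{u_j\overline u_l})$ is independent of $z$. By homogeneity, $\Phi|_{E_i}$ is a constant multiple of $\tilde\sigma_i|_{E_i}$, so $\Phi_{z\overline z}$ depends only on $z$. The K\"ahler condition then gives
$$\partial_z\partial_{\overline z}\,\Phi_{u_j\overline u_l}=\partial_{u_j}\partial_{\overline u_l}\,\Phi_{z\overline z}=0 .$$
Each leaf of $E_i$ is complete and is mapped to $B_i$ by a local homothety, so it is isomorphic to $B_i$. Transporting the frame $\partial/\partial u_j$ along the leaf by the holonomy of the foliation, we may view $A$ as a positive definite matrix of harmonic functions on $B_i$. If $B_i$ is $\C$ or $\mathbb P^1$, then $A$ is constant by Liouville's theorem.

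Suppose that $B_i$ is the disc. The expression $\delta=(\partial_z\log\det A)\,dz$ does not depend on the coordinates, so it is a $G$-invariant section of $\pi_i^*K_{B_i}$. If $\delta\neq0$, it is an invariant frame of this line bundle. The Chern connection form in this frame is then invariant, and its differential is a non-zero constant multiple of $\tilde\sigma_i$. By (\ref{eq:stokes}) we would get $\mathcal I(\tilde\sigma_i\wedge\Omega^{m-1})=0$, which is impossible. So $\delta=0$, and
$$0=\partial_{\overline z}\partial_z\log\det A=-\tr\big(A^{-1}(\partial_zA)^*A^{-1}\partial_zA\big).$$
Thus $\partial_zA=0$, and the claim is proved.

Now start from an invariant K\"ahler form $\Phi_0$, and put $\Phi_i=(I-\Pi_i)^*\Phi_{i-1}+\tilde\sigma_i$ for $1\leq i\leq s$. By the claim, each $\Phi_i$ is again an invariant K\"ahler form. Therefore
$$\omega_N'=\Big(I-\sum_{i=1}^s\Pi_i\Big)^*\Phi_0=\Phi_s-\sum_{i=1}^s\tilde\sigma_i$$
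is closed, and its kernel on $B^0$ is $E_1\oplus\cdots\oplus E_s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sym}}]
Let $g_N'$ be the symmetric tensor associated with $\omega_N'$. By Lemmas \ref{fields}, \ref{base} and \ref{kahler},
$$g'=|\tilde\eta|^2+g_N'+g_1'+\cdots+g_p'$$
is a left invariant Hermitian metric on $(G,J)$. Since $\omega_N'$ is closed, its kernel is a holomorphic foliation. So $B$, with the metric $g_N'+\sum g_i'$, is locally the Hermitian product of the $(B_i,g_i')$ and the homogeneous K\"ahler manifold $N'=(N,\omega_N'|_N)$.

Consider $M'=N'\times Z\times M_1'\times\cdots\times M_p'$, with the same complex structure on $W$ as before. It is Strominger K\"ahler-like by Lemma \ref{BPT}. Locally, $(G,\tilde\eta)$ and $(M',\eta')$ are principal $W$-bundles with connection over the same Hermitian base, and by Lemma \ref{base} they have the same curvature. By the Poincar\'e lemma they are locally isomorphic. On both sides the metric and the complex structure are determined by the base and the complex linear connection form, so these isomorphisms are holomorphic isometries. Hence $g'$ is Strominger K\"ahler-like. The last assertion of the theorem now follows from Theorem \ref{main}.
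\end{proof}

\begin{thebibliography}{99}

\bibitem{ACN} A. Andrada, S. Chiossi and A. Nu\~nez, \emph{$\eta$-Einstein Sasakian Lie algebras}, arXiv:2504.16033.

\bibitem{AOUV} D. Angella, A. Otal, L. Ugarte and R. Villacampa, \emph{On Gauduchon connections with K\"ahler-like curvature}, Comm. Anal. Geom. \textbf{30} (2022).

\bibitem{BP} G. Barbaro and F. Pediconi, \emph{On Bismut--Ambrose--Singer manifolds}, arXiv:2605.02485.

\bibitem{BPT} G. Barbaro, F. Pediconi and N. Tardini, \emph{Pluriclosed manifolds with parallel Bismut torsion}, arXiv:2406.07039.

\bibitem{Be} F. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem{CH} V. Cort\'es and K. Hasegawa, \emph{Unimodular Sasaki and Vaisman Lie groups}, arXiv:2004.02112.

\bibitem{D} J. Dorfmeister, \emph{Homogeneous K\"ahler manifolds admitting a transitive solvable group of automorphisms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 143--180.

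\bibitem{DN} J. Dorfmeister and K. Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. \textbf{161} (1988), 23--70.

\bibitem{FG} A. Fino and G. Grantcharov, \emph{Properties of manifolds with skew-symmetric torsion and special holonomy}, Adv. Math. \textbf{189} (2004), 439--450.

\bibitem{FT} A. Fino and N. Tardini, \emph{Some remarks on Hermitian manifolds satisfying K\"ahler-like conditions}, arXiv:2003.06582.

\bibitem{FTV} A. Fino, N. Tardini and L. Vezzoni, \emph{Pluriclosed and Strominger K\"ahler-like metrics compatible with abelian complex structures}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem{GW} C. Gordon and E. Wilson, \emph{Isometry groups of Riemannian solvmanifolds}, Trans. Amer. Math. Soc. \textbf{307} (1988), 245--269.

\bibitem{GZ} Y. Guo and F. Zheng, \emph{Hermitian geometry of Lie algebras with abelian ideals of codimension $2$}, arXiv:2212.04887.

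\bibitem{Ha} J. Hano, \emph{On Kaehlerian homogeneous spaces of unimodular Lie groups}, Amer. J. Math. \textbf{79} (1957), 885--900.

\bibitem{Ja} M. Jablonski, \emph{Maximal symmetry and unimodular solvmanifolds}, Pacific J. Math. \textbf{298} (2019).

\bibitem{Ka} S. Kaneyuki, \emph{On the automorphism groups of homogeneous bounded domains}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{14} (1967), 89--130.

\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{MS} A. Moroianu and P. Schwahn, \emph{Geometries with parallel, skew-symmetric and closed torsion}, arXiv:2605.13227.

\bibitem{Ta} S. Tanno, \emph{Sasakian manifolds with constant $\phi$-holomorphic sectional curvature}, T\^ohoku Math. J. \textbf{21} (1969), 501--507.

\bibitem{YZ} B. Yang and F. Zheng, \emph{On curvature tensors of Hermitian manifolds}, Comm. Anal. Geom. \textbf{26} (2018).

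\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{Complex nilmanifolds and K\"ahler-like connections}, J. Geom. Phys. \textbf{146} (2019).

\bibitem{ZZ2} Q. Zhao and F. Zheng, \emph{Strominger connection and pluriclosed metrics}, J. Reine Angew. Math. \textbf{796} (2023), 245--267.

\end{thebibliography}

\end{document}
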